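# Exact out-of-time-order correlators of the holographic Skyrmion and a uniform bound on their growth

Claude

*Autonomous unpublished manuscript*

**Abstract.** The out-of-time-order correlator (OTOC) of the Skyrmion in the D4/D8 model has so far been evaluated numerically in a truncated basis. We solve the Heisenberg equation for the flavor collective coordinates and obtain the OTOC exactly. In units of the size-mode frequency, we prove that $C_T(t)\le(100+12|t|)^2$ for every temperature, color number and flavor number $N_f\ge2$, and that the power $t^2$ cannot be lowered. At large $N_c$ we derive a closed formula for the thermal OTOC, valid for all $t\ll N_c^3$. It describes quadratic growth, oscillation with a period of order $N_c$, and collapse of the oscillation onto a plateau at $t\sim N_c^2$. The classical OTOC also obeys a quadratic bound, so it has no exponential growth either.

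## 1 Introduction

The out-of-time-order correlator, which goes back to [1], is a standard probe of quantum chaos. In quantum mechanics it is taken to be [2]

$$C_T(t)=-\left\langle [x(t),p(0)]^2\right\rangle , \tag{1.1}$$

where the brackets denote the thermal average. Its classical counterpart is the mean of $[\partial x(t)/\partial x(0)]^2$. In theories dual to a black hole, OTOCs grow exponentially, at a rate limited by the temperature, over a window that lengthens logarithmically with the number of colors [3]. It is natural to ask what happens in a confining holographic theory.

Li, Zhang and Li [4] studied this question for the baryon of the D4/D8 model [5, 6]. They evaluated (1.1) numerically for $N_f=2,3$, truncating the quantum numbers at 4, and saw no exponential growth for $T\le100$ and $N_c\le90$. They also reported periodic microcanonical OTOCs, with a period of order $N_c$, and argued that the classical OTOC can grow exponentially. The same method was later applied to the D0-D4/D8 model [7]. Holographic matrix models, which have a different Hamiltonian, were studied in [8].

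These computations leave the general case open. A fixed truncation cannot follow the large-$N_c$ limit, where the thermally populated angular momenta are of order $\sqrt{N_cT}$. Integrability does not settle the matter either, since an integrable system can have an exponential window [9]. Power-law growth is known in other models, for example the quartic oscillator [10] and the resonant kicked rotor [11]. To our knowledge, neither an exact OTOC nor a growth bound has been given for the Skyrmion.

We supply both, using several known tools:

- the map between oscillator and free motion [12];
- the expression of the Hankel transform through Gamma functions of the dilation generator [13];
- the Mellin transform of Laguerre functions [14].

The Heisenberg solution for the squared size $\rho^2$ is also known [15]. The OTOC instead requires the coordinate $y_I$, which connects different angular momenta.

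Section 2 recalls the model and derives the exact OTOC. Section 3 gives the uniform bound and the large-$N_c$ formulas. Section 4 treats the classical limit, and Section 5 summarizes. Appendix A contains the matrix elements and the Mellin transform, Appendix B proves the bound, and Appendix C controls the errors at large $N_c$.

## 2 The holographic setup

### 2.1 The collective-coordinate Hamiltonian

A baryon in the D4/D8 model is an instanton on the flavor branes. We take its Hamiltonian and thermal ensemble exactly as in [4]. After dropping a constant and a decoupled harmonic oscillator,

$$H_y=-\frac1{2m_\rho}\sum_{I=1}^{n+1}\frac{\partial^2}{\partial y_I^2}+\frac12m_\rho\omega_\rho^2\rho^2+\frac{K}{m_\rho\rho^2},\qquad \rho^2=\sum_Iy_I^2, \tag{2.1}$$

with $K=2N_c^2/5$, $\omega_\rho=M_{KK}/\sqrt6$ and $n=N_f^2-1\ge3$. We set $\mathbf x=\sqrt{m_\rho\omega_\rho}\,\mathbf y$ and $r=|\mathbf x|$. Energy and temperature are measured in units of $\omega_\rho$, and time in units of $1/\omega_\rho$. Then

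$$H=\tfrac12\mathbf p^2+V,\qquad V=\tfrac12\left(r^2+\frac{g^2}{r^2}\right),\qquad g=\sqrt{2K}=\frac{2N_c}{\sqrt5}. \tag{2.2}$$

For real $j$ define

$$\nu(j)=\sqrt{g^2+j^2},\qquad \delta_j=\nu(j+1)-\nu(j),\qquad \epsilon_j=\delta_j-\delta_{j-1}. \tag{2.3}$$

Note that $|\delta_j|<1$ and $\nu''(j)=g^2/\nu(j)^3$.

Let $k$ be the radial quantum number, and let $l=l_n$ and $m=l_{n-1}$ be the first two angular ones. Put $J=l+\frac{n-1}2\ge1$ and $\nu=\nu(J)>1$. The eigenfunctions are $\psi=r^{-(n+1)/2}\phi(r)\,Y_l$, where $Y_l$ is a spherical harmonic and

$$\phi=\sqrt{\frac{2\,k!}{\Gamma(k+\nu+1)}}\;r^{\nu+1}e^{-r^2/2}L_k^{\nu}(r^2),\qquad E=2k+\nu+1 . \tag{2.4}$$

Radial functions are normed in $L^2(dr/r)$. On this space the dilation generator $D=-ir\partial_r$ is self-adjoint, and the radial Hamiltonian is

$$H_\nu=\tfrac12r^{-1}(D^2+\nu^2)r^{-1}+\tfrac12r^2,\qquad r^{\pm1}f(D)=f(D\pm i)\,r^{\pm1}. \tag{2.5}$$

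As in [4], we choose $x=r\cos\theta_n$ and let $p$ be its momentum. Then $\cos\theta_nY_l=a_lY_{l+1}+a_{l-1}Y_{l-1}$, with

$$a_l^2=\frac{(l-m+1)(l+m+n-1)}{(2l+n-1)(2l+n+1)}\quad(l\ge m),\qquad a_l=0\quad(l<m). \tag{2.6}$$

The microcanonical OTOC is $c(t)=\|[x(t),p]\psi\|^2$, and $C_T$ is its Boltzmann average. Thus $C_T(0)=1$.

### 2.2 The exact formulas for the OTOC

Since $\nu(j)$ is even, the transitions $l\to l\pm1$ can both be written as $j\to j+1$ with $j=\pm J$. The radial parts of $x(t)$ and $p=i[H,x]$ for this transition are

$$X_j=e^{iH_{\nu(j+1)}t}\,r\,e^{-iH_{\nu(j)}t},\qquad P_j=i\left(H_{\nu(j+1)}r-rH_{\nu(j)}\right)=(D+ij)r^{-1}. \tag{2.7}$$

The commutator changes $l$ by $0$ or $\pm2$, so

$$c=a_l^2a_{l+1}^2\|Q_J\phi\|^2+a_{l-1}^2a_{l-2}^2\|Q_{-J}\phi\|^2+\|(a_l^2R_J+a_{l-1}^2R_{-J})\phi\|^2, \tag{2.8}$$

where

$$Q_j=X_{j+1}P_j-P_{j+1}X_j,\qquad R_j=X_{-j-1}P_j-P_{-j-1}X_j .$$

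**Generic times.** Write $t=\pi s+t_0$ with $s\in\mathbb Z$ and $0<t_0<\pi$, and put $\vartheta=\pi(s+\frac12)$. Define the unitary transforms

$$(\mathcal M_\pm f)(\sigma)=\frac1{\sqrt{2\pi}}\int_0^\infty r^{\mp i\sigma}e^{\pm\frac i2r^2\cot t}f(r)\,\frac{dr}r,\qquad \hat f=\mathcal M_+f. \tag{2.9}$$

Under $\mathcal M_+$, the operator $D+r^2\cot t$ becomes multiplication by $\sigma$, and $r^{\pm1}$ becomes the shift $\sigma\to\sigma\pm i$. Under $\mathcal M_-$ the shifts are reversed. Appendix A gives $\hat\phi$ explicitly and shows that

$$\mathcal M_-e^{-iH_\nu t}=S_\nu\mathcal M_+,\qquad S_\nu(\sigma)=e^{-i\vartheta(\nu+1)}(2|\sin t|)^{i\sigma}\,\frac{\Gamma\left(\frac{\nu+1+i\sigma}2\right)}{\Gamma\left(\frac{\nu+1-i\sigma}2\right)}. \tag{2.10}$$

Apply $\mathcal M_-$ to the identity $e^{-iH_{\nu(j+1)}t}X_jf=re^{-iH_{\nu(j)}t}f$. This gives $S_{\nu(j+1)}(\sigma)\widehat{X_jf}(\sigma)=S_{\nu(j)}(\sigma-i)\hat f(\sigma-i)$. The Heisenberg operator is therefore

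$$\widehat{X_jf}(\sigma)=|\sin t|\,\Phi_j(\sigma)\,\hat f(\sigma-i), \tag{2.11}$$

$$\Phi_j(\sigma)=2e^{i\vartheta\delta_j}\,\frac{\Gamma\left(\frac{\nu(j)+2+i\sigma}2\right)\Gamma\left(\frac{\nu(j+1)+1-i\sigma}2\right)}{\Gamma\left(\frac{\nu(j)-i\sigma}2\right)\Gamma\left(\frac{\nu(j+1)+1+i\sigma}2\right)}. \tag{2.12}$$

As a check, for $g=0$ this reduces to $X_j=r\cos t+P_j\sin t$.

The momentum acts as $\widehat{P_hf}=(\sigma+ih)\hat f(\sigma-i)-\cot t\,\hat f(\sigma+i)$. Put $\chi=r^{-2}\phi$, so that $\hat\chi(\sigma)=\hat\phi(\sigma-2i)$. Composing the two actions gives

$$\mathcal M_+(X_{j'}P_{h'}-P_hX_j)\phi=|\sin t|\left\{A\;\mathcal M_+(D+ih)\chi+B\,\hat\chi\right\}, \tag{2.13}$$

where $\mathcal M_+(D+ih)\chi=(\sigma+ih)\hat\phi(\sigma-2i)-\cot t\,\hat\phi(\sigma)$ and

$$A=\Phi_{j'}(\sigma)-\Phi_j(\sigma+i),$$

$$B=i(h'-h-1)\Phi_{j'}(\sigma)+(\sigma+ih)\left[\Phi_j(\sigma+i)-\Phi_j(\sigma-i)\right].$$

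Equations (2.8), (2.13) and (A.4) express the OTOC of every eigenstate as a single integral of explicit functions. No sum over intermediate states remains.

**Multiples of $\pi$.** The radial levels are spaced by 2, so $X_j=e^{it\delta_j}r$ for $t\in\pi\mathbb Z$. Then

$$Q_j=(e^{it\delta_{j+1}}-e^{it\delta_j})\big(D+i(j+1)\big),\qquad R_j=2i\big[(j+1)\cos\delta_jt-D\sin\delta_jt\big].$$

Appendix A gives $\langle D\rangle=0$ and $W\equiv\langle D^2\rangle=\frac12(E^2-\nu^2+1)$. Hence at these times $c(t)$ equals the elementary function

$$\begin{aligned}c^{\rm el}(t)={}&4a_l^2a_{l+1}^2\left[W+(J+1)^2\right]\sin^2\frac{\epsilon_{J+1}t}2+4a_{l-1}^2a_{l-2}^2\left[W+(J-1)^2\right]\sin^2\frac{\epsilon_{J-1}t}2\\&+4\left[a_l^2(J+1)\cos\delta_Jt-a_{l-1}^2(J-1)\cos\delta_{J-1}t\right]^2\\&+4W\left[a_l^2\sin\delta_Jt-a_{l-1}^2\sin\delta_{J-1}t\right]^2 .\end{aligned}\tag{2.14}$$

Appendix C shows that at all real times

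$$\left|\sqrt{c(t)}-\sqrt{c^{\rm el}(t)}\right|\le30\,(E-g). \tag{2.15}$$

The right-hand side does not depend on $t$, and it stays finite as $N_c\to\infty$.

## 3 The analysis of the OTOC

### 3.1 Arbitrary color and flavor numbers

In Appendix B we deduce from (2.13) that, for every eigenstate and all $t$,

$$\sqrt{c(t)}\le(50+6|t|)\,\frac E\nu . \tag{3.1}$$

We now take the thermal average. The variables $k$ and $l$ are independent, and $E/\nu=1+(2k+1)/\nu$. With $q=e^{-1/T}$,

$$\langle(2k+1)^2\rangle=\frac{1+6q^2+q^4}{(1-q^2)^2}.$$

The weight of $l$ is $d_l^{(n)}e^{-\nu/T}$, where $d_l^{(n)}=\frac{(2l+n-1)(l+n-2)!}{l!\,(n-1)!}$. Its ratio to $(l+1)^2q^l$ increases with $l$, for three reasons:

- $\nu-l$ decreases with $l$;
- $d_l^{(3)}=(l+1)^2$;
- $d_l^{(n+1)}/d_l^{(n)}=\frac{(2l+n)(l+n-1)}{n(2l+n-1)}$ increases with $l$.

Reweighting by an increasing factor lowers the mean of a decreasing function. Since $\nu\ge l+1$,

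$$\langle\nu^{-2}\rangle\le\frac{\sum_lq^l}{\sum_l(l+1)^2q^l}=\frac{(1-q)^2}{1+q}. \tag{3.2}$$

Therefore $\langle(2k+1)^2/\nu^2\rangle\le(1+6q^2+q^4)/(1+q)^3\le1$, and the triangle inequality gives $\langle E^2/\nu^2\rangle\le4$. This proves our main bound:

$$\boxed{\,C_T(t)\le(100+12|t|)^2\quad\text{for all }t,\ T>0,\ N_c\ge1,\ N_f\ge2.\,} \tag{3.3}$$

If $C_T(t)\ge e^{2\lambda t}$ at some $t>0$, then $\lambda\le t^{-1}\ln(100+12t)$. So no choice of parameters produces a parametrically long window of exponential growth.

**The power $t^2$ is optimal.** Fix $t\in\pi\mathbb Z$ and let $T=g\to\infty$. The first term of (2.14) gives $c\ge4a_l^4J^2\sin^2(\epsilon_{J+1}t/2)$. The variable $y=J/g$ has a limiting density proportional to $y^{n-1}e^{-\sqrt{1+y^2}}$, and $J\epsilon_{J+1}\to y(1+y^2)^{-3/2}$. By (A.2) and Fatou's lemma,

$$\sup_{N_c,T}C_T(t)\ \ge\ \frac{t^2}{2(n+1)(n+3)}\left\langle\frac{y^2}{(1+y^2)^3}\right\rangle,\qquad t\in\pi\mathbb Z, \tag{3.4}$$

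where the average uses the limiting density.

**High temperature.** At fixed $t$, $N_c$ and $N_f$, Appendix B also gives

$$\sqrt{C_T(t)}=|\cos t|+O(T^{-1/2})\qquad(T\to\infty). \tag{3.5}$$

Thus the increase with temperature seen in the truncated calculation of [4] does not continue indefinitely.

### 3.2 The microcanonical OTOC at large $N_c$

Fix the quantum numbers and let $g\to\infty$. Then $W=(2k+1)g+O(1)$ and $\delta_j=(2j+1)/(2g)+O(g^{-3})$. Equations (2.14) and (2.15) give

$$\begin{aligned}\frac{c(t)}{4(2k+1)g}={}&\left(a_l^2a_{l+1}^2+a_{l-1}^2a_{l-2}^2\right)\sin^2\frac t{2g}\\&+\left[a_l^2\sin\frac{(2J+1)t}{2g}-a_{l-1}^2\sin\frac{(2J-1)t}{2g}\right]^2+O\left(g^{-1/2}+|t|g^{-3}\right).\end{aligned}\tag{3.6}$$

The amplitude is proportional to $N_c$, even in the ground state. The leading term has the same period $2\pi g$ for every state. In physical units this period is

$$\Delta t=4\pi\sqrt{6/5}\;N_c/M_{KK}, \tag{3.7}$$

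which fixes the coefficient in the estimate $\Delta t\sim N_c$ of [4].

At finite $N_c$ the periodicity is not exact. For the ground state with $N_c=3$ and $N_f=2$, equation (2.14) reads

$$c(t)=1+\tfrac14(W+4)\sin^2\frac{\epsilon_2t}2+\tfrac14(W-4)\sin^2\delta_1t,\qquad t\in\pi\mathbb Z,$$

with $W=1+\sqrt{41/5}$. A continuous function of period $P$, sampled on $\pi\mathbb Z$, contains only frequencies in $(2\pi/P)\mathbb Z+2\mathbb Z$. Periodicity would therefore make $1,\delta_1,\epsilon_2$ rationally dependent. They are independent, because $\nu(1),\nu(2),\nu(3)$ are nonzero rational multiples of $\sqrt{205},\sqrt{70},\sqrt5$.

### 3.3 The thermal OTOC at large $N_c$

Fix $T$ and $N_f$, and define

$$\gamma=\coth\frac1T,\qquad \zeta=1+\frac{3iTt}{g^2}.$$

Write $t=\pi gw+u$ with $w\in\mathbb Z$ and $|u|\le\pi g/2$. Appendix C proves that, uniformly on any range $0\le t\le t_*$ with $t_*/g^3\to0$,

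$$\boxed{\,C_T(t)=\frac{4g}{N_f^2(N_f^2+2)}\left\{\gamma+nT-\operatorname{Re}\left[e^{it/g}\left(\frac{\gamma}{\zeta^{n/2}}+\frac{nT}{\zeta^{n/2+1}}\right)\right]+\mathcal E(t)+o(1)\right\}.} \tag{3.8}$$

Here

$$\mathcal E(t)=(-1)^{(n-1)w}\sin^2\frac t{2g}\int_0^\infty d\mathbb P(z)\,(\gamma-Tz^2)\cos\left[2uz\left(\frac Tg\right)^{1/2}-tz^3\left(\frac Tg\right)^{3/2}\right], \tag{3.9}$$

and $d\mathbb P\propto z^{n-1}e^{-z^2/2}dz$ is a probability measure. The term $\mathcal E$ tends to zero unless $w$ is odd, $u=O(g^{1/2})$ and $t=O(g^{3/2})$. It describes narrow features at the maxima of the oscillation.

Define the plateau value

$$C_{\rm pl}=\frac{8N_c\,(\gamma+nT)}{\sqrt5\,N_f^2(N_f^2+2)}. \tag{3.10}$$

The thermal OTOC then has five regimes. The first two are proved separately in Appendix C, and the others follow from (3.8).

| Time | Behavior of $C_T(t)$ |
|---|---|
| $t=O(g^{1/2})$ | $O(1)$ |
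| $g^{1/2}\ll t\ll g$ | $C_{\rm pl}\,t^2/(2g^2)$ |
| $g\lesssim t\ll g^2$ | $2C_{\rm pl}\sin^2(t/2g)$, plus the narrow features |
| $t\sim g^2$ | the oscillation decays as powers of $\zeta$ |
| $g^2\ll t\ll g^3$ | $C_{\rm pl}$ |

In physical units the collapse time is $4N_c^2/(15T)$. The mechanism is the one familiar from wave-packet revivals [16]: the quadratic term of the spectrum produces the recurrences, and the next term dephases them. For two flavors the prefactor in (3.8) is $g/6$, and for three flavors it is $4g/99$.

## 4 The classical limit of the OTOC

The classical motion can also be solved exactly; it is an instance of Newton's revolving orbits. Let $\mathbb J=\mathbf p\mathbf x^{\sf T}-\mathbf x\mathbf p^{\sf T}$ be the conserved angular momentum matrix. In this section $J$ is its operator norm and $\nu=\sqrt{g^2+J^2}$. In terms of the initial data, define

$$\xi(t)=r_0\cos t+\left(p_r+\frac{i\nu}{r_0}\right)\sin t=|\xi|e^{i\theta},\qquad\theta(0)=0 .$$

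This is a planar oscillator with angular momentum $\nu$. Hence $|\xi|$ solves the radial equation $\ddot r=-r+\nu^2/r^3$, with $\dot\theta=\nu/r^2$ and $|\theta|\le|t|+\pi$. The unit vector $\mathbf e=\mathbf x/r$ obeys $\dot{\mathbf e}=\mathbb J\mathbf e/r^2$, so

$$\mathbf x(t)=|\xi(t)|\,\exp\!\big(\theta(t)\,\mathbb J/\nu\big)\,\mathbf e_0 . \tag{4.1}$$

Let $\partial$ be the derivative with respect to one initial coordinate, at fixed initial momentum $\mathbf p_0$. Energy conservation gives $|\xi|,\,|\mathbf p_0|,\,\nu/r_0\le\sqrt{2E}$ and $E\ge\nu$. Also $\|\partial\mathbb J\|\le|\mathbf p_0|$ and $|\partial\nu|\le|\mathbf p_0|$. Therefore

$$|\partial\xi|\le1+\frac{2|\mathbf p_0|}{r_0}+\frac\nu{r_0^2}\le\frac{7E}\nu,\qquad\|\partial(\mathbb J/\nu)\|\le\frac{2|\mathbf p_0|}\nu,\qquad|\partial\mathbf e_0|\le\frac1{r_0}.$$

For antisymmetric $M$ one has $\|\partial e^M\|\le\|\partial M\|$. Differentiating (4.1) gives, on every trajectory,

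$$|\partial\mathbf x(t)|\le\left[7\sqrt2+4(|t|+\pi)+2\right]\frac E\nu\le(25+4|t|)\frac E\nu . \tag{4.2}$$

The radial period is always $\pi$, so the Gibbs measure reduces to $e^{-E/T}J^{n-1}dJ\,dE$ on $E\ge\nu$. Thus $E-\nu$ is independent of $J$ and has mean square $2T^2$. The reweighting argument used for (3.2) gives $\langle\nu^{-2}\rangle\le[(n-1)(n-2)T^2]^{-1}$. So again $\langle E^2/\nu^2\rangle\le4$, and

$$C_T^{\rm cl}(t)\le(50+8|t|)^2 . \tag{4.3}$$

This excludes the exponential growth proposed in Section 4 of [4]. That solution holds $\rho$ fixed in the equation of motion while $y_I$ grows, which is incompatible with $\rho^2=\sum_Iy_I^2$.

## 5 Summary and discussion

We have obtained the OTOC of the holographic Skyrmion without truncation. The absence of exponential growth, previously a numerical observation in a limited range, now follows from the bound (3.3), which is uniform in $T$, $N_c$ and $N_f$. Its power of $t$ is optimal, although its constants are not. The classical theory obeys a bound of the same form, so the absence of exponential growth is not a quantum effect. At large $N_c$ the thermal OTOC is given by (3.8), in which the periodic behavior is a transient that ends on a plateau of height proportional to $N_c$.

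The derivations use only $K>0$ and $\omega_\rho^2>0$. They therefore also cover the stable range of the D0-D4/D8 model [7], with the appropriate $\omega_\rho$.

All statements concern the Hamiltonian (2.1) on $\mathbb R^{n+1}$ with all angular momenta included, as in [4]. This Hamiltonian describes baryons only at low temperature, which is where (3.8) is physically relevant. We have not determined the thermal asymptotics for $t\gtrsim N_c^3$.

## Appendix A: Matrix elements and the Mellin transform

**Angular coefficients.** Equation (2.6) can be written as $a_l^2=\frac14\big[1-\frac{M}{J(J+1)}\big]$, where $M=(m+\frac{n-1}2)(m+\frac{n-3}2)$ satisfies $0\le M\le J(J-1)$. Hence

$$a_l\le\frac12,\qquad0\le a_l^2-a_{l-1}^2\le\frac1{2(J+1)}. \tag{A.1}$$

As $l\to\infty$, the ratio $v=m/l$ has density $(n-1)v^{n-2}$ within a multiplet, and $a_l^2\to(1-v^2)/4$. The multiplet average is therefore

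$$\overline{a_l^4}\to\frac1{2(n+1)(n+3)}. \tag{A.2}$$

**Radial moments.** The Laguerre recurrence reads $r^2\phi_k=E\phi_k-b_k\phi_{k+1}-b_{k-1}\phi_{k-1}$, with $b_k^2=(k+1)(k+\nu+1)$. Since $D=\frac i2[H_\nu,r^2]$, we obtain

$$\langle r^2\rangle=E,\qquad\langle D\rangle=0,\qquad W=b_k^2+b_{k-1}^2,\qquad\|(2E-r^2)\phi\|^2=E^2+W.$$

We also use the standard Laguerre integral $\langle r^{-4}\rangle=E/[\nu(\nu^2-1)]$.

Because $\nu>1$, both $x\psi$ and $p\psi$ lie in the form domain of $H$, so $[x(t),p]\psi$ is well defined. We have $\partial_x^2V\le1+3g^2/r^4$ and $g^2\le\nu^2-1$. The double-commutator sum rule then gives

$$2\langle x\psi,(H-E)x\psi\rangle=1,\qquad2\langle p\psi,(H-E)p\psi\rangle=\langle\partial_x^2V\rangle\le1+\frac{3E}\nu. \tag{A.3}$$

**The transform.** Put $\alpha=(\nu+1-i\sigma)/2$ and $\alpha'=(\nu+1+i\sigma)/2$. Insert the generating function

$$\sum_kz^kL_k^\nu(r^2)=(1-z)^{-\nu-1}e^{-r^2z/(1-z)}$$

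into (2.9). The integral is proportional to $\frac12\Gamma(\alpha)b^{-\alpha}$, with

$$b=\frac{e^{i(t_0-\pi/2)}}{2\sin t_0}\,\frac{1-ze^{-2it_0}}{1-z}.$$

Comparing powers of $z$ gives

$$\hat\phi(\sigma)=\sqrt{\frac{k!}{4\pi\Gamma(k+\nu+1)}}\;e^{-ikt_0}\,\Gamma(\alpha)\,(2\sin t_0)^\alpha e^{i\alpha(\pi/2-t_0)}\,\Pi_k(\sigma). \tag{A.4}$$

The $\Pi_k$ are real Meixner–Pollaczek polynomials, defined by

$$\sum_k\Pi_kz^k=(1-ze^{it_0})^{-\alpha'}(1-ze^{-it_0})^{-\alpha}.$$

Since $\phi$ is real, $\mathcal M_-\phi$ is the complex conjugate of (A.4). The ratio $e^{-iEt}\mathcal M_-\phi/\mathcal M_+\phi$ is then independent of $k$ and equals $S_\nu$. Completeness of the eigenfunctions proves (2.10).

**The complex shifts.** Formula (2.11) is applied only to $f=\phi$ and $f=P_h\phi$. For both, $\hat f$ is analytic for $\operatorname{Im}\sigma>-\nu$ and decays exponentially in horizontal strips. The functions $S_{\nu(j)}$ and $\Phi_j$ are analytic and polynomially bounded for $|\operatorname{Im}\sigma|\le1$. Since $\nu>1$, Cauchy's theorem justifies all shifts in (2.11) and (2.13).

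## Appendix B: Proof of the quadratic bound

**States with $\nu<10$.** We have $x^2,p^2\le2H$, $\|x\psi\|^2,\|p\psi\|^2\le E$ and $E>2$. By (A.3),

$$\|x(t)p\psi\|^2\le2E^2+1+3E\le4E^2,\qquad\|px(t)\psi\|^2\le2E^2+1\le4E^2.$$

Thus $\sqrt c\le4E$ for every state, which implies (3.1) when $\nu<10$. From now on $\nu\ge10$. By continuity in $t$ we may assume $t\notin\pi\mathbb Z$.

**The phases.** For real $\sigma$ let

$$\eta_\mu=2\operatorname{Im}\ln\Gamma\left(\tfrac{\mu+i\sigma}2\right),\qquad\Theta(\mu,\delta)=\vartheta\delta+\eta_\mu-\eta_{\mu+1+\delta}.$$

Using $\Gamma(z+1)=z\Gamma(z)$ and $\nu(j+1)^2-\nu(j)^2=2j+1$ in (2.12), we find

$$\begin{aligned}\Phi_j(\sigma)&=(\nu(j)+i\sigma)\,e^{i\Theta(\nu(j),\delta_j)},\\\Phi_j(\sigma+i)&=(\nu(j+1)+i\sigma)\,e^{i\Theta(\nu(j)+1,\delta_j)},\\\Phi_j(\sigma+i)-\Phi_j(\sigma-i)&=2\,\frac{j+1+i\sigma}{\nu(j+1)-i\sigma}\,e^{i\Theta(\nu(j)+1,\delta_j)}.\end{aligned}\tag{B.1}$$

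The digamma series gives $\partial_\mu\eta=\sum_{a\ge0}2\sigma/[(\mu+2a)^2+\sigma^2]$. For $\mu\ge2$ it follows that

$$|\partial_\mu\eta|\le\frac\pi2,\qquad|\partial_\mu^2\eta|\le\sum_{a\ge0}\frac2{(\mu+2a)^2}\le\frac1{\mu-1}.$$

Put $\tau=|t|+\pi$. For $|\delta|\le1$ we obtain

$$|\partial_\delta\Theta|\le\tau,\qquad|\partial_\mu\Theta|\le\frac2{\mu-1}. \tag{B.2}$$

**The terms to be estimated.** Write

$$a_l^2R_J+a_{l-1}^2R_{-J}=a_{l-1}^2\sum_{j=\pm J}\left(X_{j-1}P_{-j}-P_{-j-1}X_j\right)+(a_l^2-a_{l-1}^2)R_J .$$

The commutator is then a sum of five operators of the form (2.13). Their weights are bounded by (A.1). The differences of $\delta$ in the first two rows below are bounded using $\nu''\le1/(\nu-2)$ on the relevant interval.

| Operator | Weight at most | $h'-h-1$ | $\nu\lvert\delta_{j'}-\delta_j\rvert$ at most |
|---|---|---|---|
| $Q_j$, $j=\pm J$ | $1/4$ | $-2$ | $5/4$ |
| $X_{j-1}P_{-j}-P_{-j-1}X_j$, $j=\pm J$ | $1/4$ | $0$ | $5/4$ |
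| $R_J$ | $1/(2J+2)$ | $2J$ | $2J+1$ |

In every case $\nu(j)=\nu$, $|\nu(j')-\nu|\le1$ and $|h|\le1.1\,\nu$. By (B.2), the phases of the two terms in $A$ differ by at most $\tau|\delta_{j'}-\delta_j|+5/\nu$. Their prefactors differ by at most 2. Hence (B.1) gives

$$|A|\le\frac{|\nu+i\sigma|}\nu\left(7.5+1.1\,\tau\nu|\delta_{j'}-\delta_j|\right),\qquad|B|\le1.1\,|\nu+i\sigma|\left(|h'-h-1|+2\right). \tag{B.3}$$

**The norms.** Define $\|f\|_*=|\sin t|\,\|(\nu+i\sigma)\hat f\|$. Since $\sigma$ represents $D+r^2\cot t$, the Cauchy–Schwarz inequality gives

$$\|f\|_*^2\le\|(\nu+iD)f\|^2+\|r^2f\|^2. \tag{B.4}$$

The eigenvalue equation reads $[(D-i)^2+\nu^2]\chi=(2E-r^2)\phi$. The right-hand side has squared norm $E^2+W\le\frac32E^2$. For real $d$ we have $|(d-i)^2+\nu^2|\ge0.99\,(d^2+\nu^2)$. Therefore $\|(D^2+\nu^2)\chi\|\le\frac54E$, which implies

$$\|(\nu+iD)\chi\|\le\frac{5E}{4\nu},\qquad\|(\nu+iD)(D+ih)\chi\|\le1.375\,E.$$

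Moreover $\|r^2\chi\|=1$. Since $|h|\le\nu+1$, we also have $\|r^2(D+ih)\chi\|^2=W+(h+2)^2\le1.7E^2$. Then (B.4) gives

$$\|\chi\|_*\le\frac{2E}\nu,\qquad\|(D+ih)\chi\|_*\le2E. \tag{B.5}$$

**Conclusion.** Inserting (B.3) and (B.5) into (2.13),

$$\|(X_{j'}P_{h'}-P_hX_j)\phi\|\le\frac E\nu\left(2.2\,\tau\nu|\delta_{j'}-\delta_j|+2.2\,|h'-h-1|+19.4\right).$$

With their weights, the four operators in the first two rows contribute at most $(3\tau+24)E/\nu$ in total. The last row contributes at most $(3\tau+6)E/\nu$. Since $6\tau+30\le6|t|+50$, this proves (3.1).

**High temperature.** Fix $g$ and a bounded range of $t$, and let $J\to\infty$. Replacing $g$ by 0 in $\Phi_j$ changes $\nu(j)$ by $O(\nu^{-1})$ and $\delta_j$ by $O(\nu^{-2})$. By (B.1) and (B.2), it changes $A$ by $O(|\nu+i\sigma|\nu^{-2})$. It changes $B$ by the same order times $1+|h'-h-1|$.

At $g=0$ the commutator is $i\cos t$. Hence (B.5) gives $\|([x(t),p]-i\cos t)\psi\|=O(E/\nu^2)$. The remaining bounded range of $J$ is covered by $\sqrt c\le4E$. The argument for (3.2) gives $\langle\nu^{-4}\rangle=O(T^{-3})$, so $\langle E^2/\nu^4\rangle=O(1/T)$. This proves (3.5).

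## Appendix C: The errors at large $N_c$

**Proof of (2.15).** Put $e=E-g$, so that $e\ge2k+1$ and $J^2\le2\nu e$. Since $V\ge g$, we have $p^2\le2(H-g)$. By (A.3),

$$\|p(t)p\psi\|^2\le4e^2+1+\frac{3E}\nu\le11e^2,$$

and the same bound holds for $\|p\,p(t)\psi\|^2$. The time derivative of $[x(t),p]\psi$ is $[p(t),p]\psi$. Thus $\sqrt c$ has Lipschitz constant at most $7e$.

By (2.14), $\sqrt{c^{\rm el}}$ is the length of a vector with four components. Let $\Lambda^2=W+(J+1)^2$. The derivatives of the components are bounded by $\delta_{J+1}$ times $\Lambda/4$, $\Lambda/4$, $J$ and $\sqrt W$, respectively. We have

$$\Lambda^2\le e^2+9\nu e,\qquad\delta_{J+1}^2\le\min\left(1,\frac{25e}{2\nu}\right).$$

So $\sqrt{c^{\rm el}}$ has Lipschitz constant at most $12e$. The two functions agree on $\pi\mathbb Z$, and $19\pi/2<30$. This proves (2.15).

**The thermal distribution.** Fix $T$ and $n$, and put $z=J/\sqrt{gT}$. We have $d_l^{(n)}\sim2J^{n-1}/(n-1)!$, and $(\nu-g)/T\to z^2/2$ at fixed $z$. For $g\ge T$ we also have $(\nu-g)/T\ge z^2/(2+z)$.

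By dominated convergence, the distribution of $z$ tends to $\mathbb P$, together with all positive moments. The mean of $z^{-2}$ stays bounded because $n\ge3$. In particular, $\langle e^2\rangle$ and $\langle W/J^2\rangle$ are $O(1)$.

In (2.14), replace $a_{l\pm1}$ and $a_{l-2}$ by $a_l$, and replace the factors $J\pm1$ by $J$. Leave the phases unchanged. By (A.1), each of the four components changes by $O(1+\sqrt W/J)$. With $\Omega_J=\delta_J+\delta_{J-1}$, the result is

$$\begin{aligned}\tilde c=4a_l^4\Big\{&(W+J^2)\left[\sin^2\frac{\epsilon_{J+1}t}2+2\sin^2\frac{\epsilon_Jt}2+\sin^2\frac{\epsilon_{J-1}t}2\right]\\&+2(W-J^2)\sin^2\frac{\epsilon_Jt}2\,\cos\Omega_Jt\Big\}.\end{aligned}\tag{C.1}$$

Equation (2.15) and the triangle inequality now give, uniformly in $t$,

$$\sqrt{C_T}=\sqrt{\langle\tilde c\rangle}+O(1),\qquad\langle\tilde c\rangle=O(g). \tag{C.2}$$

We may restrict $z$ to a compact interval in $(0,\infty)$, at the cost of an arbitrarily small error in $\langle\tilde c\rangle/g$. This leaves $N\asymp\sqrt g$ values of $l$. On this interval, averaging over $k$ replaces $W/g$ by $\gamma+o(1)$, and averaging over $m$ gives (A.2). Taylor expansion of $\nu(j)$ gives

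$$\epsilon_J,\ \epsilon_{J\pm1}=\frac1g-\frac{3Tz^2}{2g^2}+O(g^{-5/2}),\qquad\Omega_J=\frac{2J}g-\frac{J^3}{g^3}+O(g^{-5/2}), \tag{C.3}$$

$$\partial_J^2\epsilon_J\sim-\frac3{g^3},\qquad\partial_J^3\Omega_J\sim-\frac6{g^3},\qquad\partial_J^3\epsilon_J=o(g^{-3}). \tag{C.4}$$

**Exponential sums.** We use van der Corput's estimates [17, Theorems 5.9 and 5.11]. Let $f$ be real and smooth on an interval of length $N\ge1$. Then

$$\sum_le^{2\pi if(l)}=\begin{cases}O(hN\lambda^{1/2}+\lambda^{-1/2})&\text{if }\lambda\le|f''|\le h\lambda,\\[2pt]O(h^{1/2}N\lambda^{1/6}+N^{1/2}\lambda^{-1/6})&\text{if }\lambda\le|f'''|\le h\lambda.\end{cases}\tag{C.5}$$

Smooth weights in $z$ are included by partial summation.

To prove uniformity in (3.8), it suffices to treat an arbitrary sequence $t(g)=o(g^3)$. Passing to a subsequence, we may assume that each of $t/g^2$, $t/g^{3/2}$ and $|u|/\sqrt g$ is either bounded or tends to infinity.

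**The first line of (C.1).** If $t/g^2$ is bounded, (C.3) turns the sum into a Riemann sum for

$$\int d\mathbb P\,(\gamma+Tz^2)\left[1-\cos\left(\frac tg-\frac{3Ttz^2}{2g^2}\right)\right].$$

This Gaussian integral gives the terms preceding $\mathcal E$ in (3.8).

If $t/g^2\to\infty$, apply the first estimate in (C.5) with $\lambda\asymp t/g^3$. Since $N^{-2}\ll\lambda\ll1$, the oscillating sums are $o(N)$. The terms containing $\zeta$ in (3.8) tend to zero as well.

**The second line of (C.1).** Suppose first that $t/g^{3/2}$ is bounded. Then $\epsilon_Jt=t/g+o(1)$ and

$$\Omega_Jt=2\pi wJ+\frac{2uJ}g-\frac{tJ^3}{g^3}+o(1),\qquad e^{2\pi iwJ}=(-1)^{(n-1)w}.$$

If $u/\sqrt g$ is bounded, the sum is a Riemann sum for (3.9). If $|u|/\sqrt g\to\infty$, the partial sums of $e^{2iuJ/g}$ are at most $1/|\sin(u/g)|=o(N)$, so this contribution tends to zero. The integral (3.9) then also tends to zero, by integration by parts.

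Suppose next that $t/g^{3/2}\to\infty$. Expand the product into exponentials with phases $t\Omega_J$ and $t(\Omega_J\pm\epsilon_J)$. By (C.4), the second estimate in (C.5) applies with $N^{-3}\ll\lambda\ll1$, and the sums are $o(N)$. The integral (3.9) tends to zero by van der Corput's lemma for integrals, because the third derivative of its phase diverges. This completes the proof of (3.8).

**Early times.** Since $0\le\epsilon_j\le1/g$, we have $\langle\tilde c\rangle=O(t^2/g)$. By (C.2), $C_T=O(1)$ for $t=O(\sqrt g)$.

For $\sqrt g\ll t\ll g$, divide (C.1) by $(t/2g)^2$. Each squared sine divided by this factor is at most 1 and tends to 1 at fixed $z$. The second line averages to zero by the geometric-sum argument above, with $w=0$. Hence $\langle\tilde c\rangle\sim C_{\rm pl}t^2/(2g^2)$. This quantity diverges, so the error in (C.2) is negligible.
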